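\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, tikz, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\title{Perfect matchings in type~$D$: determinants and ears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lch}[1]{{#1}^{\textsc l}}
\newcommand{\rch}[1]{{#1}^{\textsc r}}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\begin{document}

\begin{abstract}
We give a short proof of the formula of C.~Ceballos and V.~Pilaud that expands the cluster variables of type~$D_n$, in an arbitrary seed, as perfect matching enumerators of a graph with two deleted vertices. A telescoping sum turns all the variables involved into $2 \times 2$ determinants, and the formula follows by removing ears from a triangulated polygon. The argument needs no graphical condensation, no sequence of flips, and no earlier expansion formula. It allows frozen variables on the boundary, and shows that a single graph suffices for each seed.
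\end{abstract}

\maketitle

The \defn{cluster variables} of a cluster algebra are produced from an initial \defn{seed} by a recursion made of \defn{exchange relations}. Although each step involves a division, S.~Fomin and A.~Zelevinsky showed that the outcome is always a Laurent polynomial in the initial variables~\cite{FZ02}. An \defn{expansion formula} describes this Laurent polynomial directly, as a weighted count of combinatorial objects.

In type~$A$, where seeds are triangulations of a polygon, G.~Carroll and G.~Price found such a formula in terms of perfect matchings between vertices and triangles. Its proof, reported by J.~Propp in~\cite{Pro05}, rests on the condensation lemma of E.~Kuo~\cite{Kuo04}. C.~Ceballos and V.~Pilaud obtained a type~$D$ counterpart~\cite[Theorem~4]{CP15}, in which a seed is a centrally symmetric pseudotriangulation and is opened into a triangulated polygon. They check the formula on the edges of the seed, use condensation to get quadratic relations between matching enumerators, and propagate the formula through the flips that remain possible after the opening.

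In this note, we prove their theorem from two exchange relations and the three-term Pl\"ucker identity. The four sections are arranged as follows:
\begin{enumerate}[1.]
\item We fix the notation and state the two exchange relations.
\item We telescope these relations to write cluster variables as determinants.
\item We count the matchings of a triangulated polygon weighted by determinants.
\item We describe the opening, and read off the theorem.
\end{enumerate}
The work consists of the two short proofs of Sections~\ref{sec:determinants} and~\ref{sec:ears}. Both are built on classical ideas, whose origins are given in Remark~\ref{rem:comparison}.


\section{Chords and exchange relations}
\label{sec:chords}

We follow the notation of~\cite{CP15}. Label the vertices of a regular $2n$-gon counterclockwise by the integers modulo~$2n$, and write $\bar p = p+n$. Around the center, draw a disk that misses all diagonals other than the long ones. The \defn{chords} are
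\begin{itemize}
\item the diagonals $[p,q]$ with $p+1 < q < p+n$, and
\item the \defn{central} chords $\rch{p}$ and~$\lch{p}$, of \defn{type} right and left, which start at~$p$ and are tangent to the disk on the side of~$p+1$ and of~$p-1$ respectively.
\end{itemize}
The cluster algebra of type~$D_n$ has one cluster variable $\chi_\delta = \chi_{\bar\delta}$ for each pair of opposite chords~$\delta, \bar\delta$. Its seeds are the \defn{centrally symmetric pseudotriangulations}, that is, the maximal sets of non-crossing chords stable under the half turn. This is the labeling of~\cite[Section~12.4]{FZ03}, where left and right are the two colors of a diameter. For boundary edges we set $\chi_{[p,p+1]} = 1$.

The cluster variables are non-zero elements of a field~$\F$. Among their exchange relations, listed in~\cite[Proposition~12.14]{FZ03}, we only need
\begin{align}
\chi_{[p,r]} \, \chi_{\rch{q}} & = \chi_{[p,q]} \, \chi_{\rch{r}} + \chi_{\rch{p}} \, \chi_{[q,r]} && \text{for } p < q < r < p+n, \label{eq:first} \\
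\chi_{\lch{p}} \, \chi_{\rch{q}} & = \chi_{[p,q]} + \chi_{[q,p+n]} && \text{for } p < q < p+n. \label{eq:second}
\end{align}
They also hold with left and right interchanged.


\section{Determinants}
\label{sec:determinants}

Extend the notation to long diagonals by $\chi_{[p,p+n]} = \chi_{\lch{p}} \, \chi_{\rch{p}}$.

\begin{proposition}
\label{prop:determinants}
There are vectors $v_i \in \F^2$, indexed by $i \in \Z \cup \{\infty\}$, such that
\[
\det(v_i, v_\infty) = \chi_{\rch{i}}
\qquad\text{and}\qquad
\det(v_i, v_j) = \chi_{[i,j]}
\]
for all integers $i < j \le i+n$.
\end{proposition}

\begin{proof}
Write $u_i = \chi_{\rch{i}}$. Multiplying~\eqref{eq:second} by $u_p = u_{p+n}$ shows that~\eqref{eq:first} remains true for~$r = p+n$. Dividing~\eqref{eq:first} by $u_p u_q u_r$ then gives
\[
\frac{\chi_{[p,r]}}{u_p u_r} = \frac{\chi_{[p,q]}}{u_p u_q} + \frac{\chi_{[q,r]}}{u_q u_r}
\qquad\text{for } p < q < r \le p+n.
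\]
Define $(t_i)_{i \in \Z}$ by $t_0 = 0$ and $t_{i+1} - t_i = \chi_{[i,i+1]} / (u_i u_{i+1})$. By telescoping, $\chi_{[i,j]} = u_i u_j (t_j - t_i)$ whenever $i < j \le i+n$. So we can take $v_i = (u_i, u_i t_i)$ and $v_\infty = (0,1)$.
\end{proof}


\section{Ears}
\label{sec:ears}

Let $P$ be a triangulated polygon with a weight on each side and each diagonal. Its \defn{incidence graph} joins each triangle to its three vertices, and the edge from a triangle to a vertex carries the weight of the opposite side of that triangle. For distinct vertices $i, j$ of~$P$, let $w_{ij}(P)$ be the sum, over the perfect matchings of this graph with $i$ and~$j$ deleted, of the product of the weights of the matched edges. Let $\Delta(P)$ be the product of the weights of the diagonals of the triangulation.

Suppose now that the vertices are labeled increasingly along the boundary, and that each vertex~$i$ carries a vector $v_i \in \F^2$. Set $\lambda_{ij} = \lambda_{ji} = \det(v_i,v_j)$ for $i < j$. The Pl\"ucker identity reads
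\begin{equation}
\label{eq:plucker}
\lambda_{pr} \lambda_{qs} = \lambda_{pq} \lambda_{rs} + \lambda_{ps} \lambda_{qr}
\qquad\text{for } p,q,r,s \text{ in cyclic order.}
\end{equation}

\begin{proposition}
\label{prop:ears}
If each edge $[k,\ell]$ of~$P$ has weight~$\lambda_{k\ell}$, then $w_{ij}(P) = \lambda_{ij} \, \Delta(P)$ for all $i \ne j$.
\end{proposition}

\begin{proof}
We use induction on the number of triangles. For one triangle, the claim is the definition of the weights. Otherwise, $P$ has two non-adjacent \defn{ears}, that is, vertices lying in a single triangle (take two leaves of the dual tree). Removing an ear with neighbors $k, \ell$, together with its triangle, leaves a triangulated polygon~$P'$ with $\Delta(P) = \lambda_{k\ell} \, \Delta(P')$.

If some ear differs from $i$ and~$j$, remove it. It can only be matched with its triangle, so
\[
w_{ij}(P) = \lambda_{k\ell} \, w_{ij}(P') = \lambda_{k\ell} \, \lambda_{ij} \, \Delta(P') = \lambda_{ij} \, \Delta(P).
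\]
If not, the two non-adjacent ears are $i$ and~$j$, and we remove~$i$. Its triangle is matched with either $k$ or~$\ell$, and $k,i,\ell,j$ are distinct and in cyclic order. By induction and~\eqref{eq:plucker},
\[
w_{ij}(P) = \lambda_{i\ell} \, w_{kj}(P') + \lambda_{ik} \, w_{\ell j}(P')
= (\lambda_{i\ell} \lambda_{kj} + \lambda_{ik} \lambda_{\ell j}) \, \Delta(P')
= \lambda_{ij} \, \Delta(P). \qedhere
\]
\end{proof}


\section{The matching formula}
\label{sec:formula}

Fix a centrally symmetric pseudotriangulation~$T$ and a \defn{central pseudotriangle}~$\sigma$, that is, a face of~$T$ with a corner on the disk. In~\cite{CP15}, the \defn{opening}~$T_\sigma$ is specified by a drawing. The description in words given here is reconstructed from the text and the worked examples of that paper; Example~\ref{exm:openings} checks it against these examples, and Remark~\ref{rem:cut} shows that the place of the cut is immaterial. There are two situations.
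\begin{enumerate}[(i)]
\item The central chords of~$T$ all have the same type, which is also the type of~$T_\sigma$. Then $\sigma$ lies between two consecutive central chords, at vertices $a < b < a+n$, and has $[a,b]$ as a side. Contract the disk to a vertex~$\infty$, and remove~$\sigma$ and the region behind~$[a,b]$.
\item The central chords of~$T$ are $\lch{a}, \rch{a}, \lch{\bar a}, \rch{\bar a}$, and $\sigma$ lies between $\lch{a}$ and~$\rch{a}$. Set $b = a$, and choose either type for~$T_\sigma$. Replace the disk and these four chords by two triangles with vertices $a, \bar a, \infty$, glued along their two sides at~$\infty$. Then cut along $[a,\infty]$, which doubles~$a$.
\end{enumerate}
A reflection swaps the two types, so we assume that $T_\sigma$ has type right. In both situations, $T_\sigma$ is a triangulated polygon with vertices
\[
b, \; b+1, \; \dots, \; a+2n, \; \infty,
\]
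as in Figure~\ref{fig:openings}. Its edges and their weights are:
\begin{itemize}
\item $[i,j]$ with weight $\chi_{[i,j]}$, when $i < j < i+n$ and $[i,j]$ is a boundary edge or a chord of~$T$;
\item $[i,\infty]$ with weight $\chi_{\rch{i}}$, when $\rch{i}$ is a chord of~$T$;
\item in situation~(ii), $[a,a+n]$ and $[a+n,a+2n]$, both with weight $\chi_{\lch{a}} \, \chi_{\rch{a}}$.
\end{itemize}

A chord~$\delta$ that does not cross~$\sigma$ determines two vertices to delete:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
\text{chord } \delta & [i,j] \text{ with } i < j < i+n & \rch{i} & \lch{j} \\
\hline
\text{deleted vertices} & i, \; j & i, \; \infty & j-n, \; j \\
\text{interval } I_\delta & \{i, \dots, j\} & \{i\} & \{j-n, \dots, j\}
\end{array}
\]
Here the labels are chosen, modulo~$2n$, so that $I_\delta \subseteq \{b, \dots, a+2n\}$. To see that the choice makes sense, note that $\delta$ crosses~$\rch{r}$ for each~$r$ strictly inside~$I_\delta$. Indeed, $[i,j]$ separates~$r$ from the disk, and $\rch{r}$ and~$\lch{j}$ are the tangents from $r$ and~$j$ that lean towards each other. As $\rch{a}$ and~$\rch{b}$ bound~$\sigma$, a translate of~$I_\delta$ by a multiple of~$2n$ lies in $\{b, \dots, a+2n\}$ or in $\{a, \dots, b\}$. In the latter case, $\delta$ belongs to the removed part, and the pair $\{\delta, \bar\delta\}$ is represented by~$\bar\delta$, whose interval lies in $\{a+n, \dots, b+n\} \subseteq \{b, \dots, a+2n\}$.

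Let $w_{\sigma,\delta}$ be the matching enumerator of~$T_\sigma$ with these two vertices deleted, and set $m_{\sigma,\delta} = w_{\sigma,\delta} / \Delta(T_\sigma)$.

\begin{theorem}[{\cite[Theorem~4]{CP15}}]
\label{thm:main}
For every centrally symmetric pseudotriangulation~$T$, every central pseudotriangle~$\sigma$ of~$T$, and every chord~$\delta$ that does not cross~$\sigma$,
\[
m_{\sigma,\delta} =
\begin{cases}
\chi_\delta & \text{if $\delta$ is not central, or is central and has the type of~$T_\sigma$,} \\
\chi_{\lch{p}} \, \chi_{\rch{p}} & \text{if $\delta$ is the central chord at~$p$ of the other type.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Give each vertex~$i$ of~$T_\sigma$ the vector~$v_i$ of Proposition~\ref{prop:determinants}. An edge of~$T_\sigma$ either ends at~$\infty$ or joins two integers at distance at most~$n$, so its weight is the determinant of the vectors at its ends. By Proposition~\ref{prop:ears}, $m_{\sigma,\delta}$ is the determinant of the vectors at the two deleted vertices. In the three columns of the table, Proposition~\ref{prop:determinants} evaluates this determinant to $\chi_{[i,j]}$, to $\chi_{\rch{i}}$, and to $\chi_{[j-n,j]} = \chi_{\lch{j}} \, \chi_{\rch{j}}$ respectively.
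\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[lab/.style={fill=white, inner sep=1.5pt, font=\small, text=darkblue}]
\begin{scope}
\foreach \i/\t in {1/-20, 2/24, 3/68, 4/112, 5/156, 6/200} {\coordinate (p\i) at (\t:1.9); \node at (\t:2.15) {$\i$};}
\coordinate (c) at (270:1.9); \node at (270:2.15) {$\infty$};
\draw (p1) -- (p2) -- (p3) -- (p4) -- (p5) -- (p6);
\draw (p1) -- node[lab] {$z$} (p3);
\draw (p4) -- node[lab] {$z$} (p6);
\draw (p1) -- node[lab] {$x$} (c);
\draw (p3) -- node[lab] {$y$} (c);
\draw (p4) -- node[lab] {$x$} (c);
\draw (p6) -- node[lab] {$y$} (c);
\end{scope}
\begin{scope}[xshift=6.5cm]
\foreach \i/\t in {1/-45, 2/0, 3/45, 4/90, 5/135, 6/180, 7/225} {\coordinate (q\i) at (\t:1.9); \node at (\t:2.15) {$\i$};}
\coordinate (d) at (270:1.9); \node at (270:2.15) {$\infty$};
\draw (q1) -- (q2) -- (q3) -- (q4) -- (q5) -- (q6) -- (q7);
\draw (q1) -- node[lab] {$z$} (q3);
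\draw (q4) -- node[lab] {$z$} (q6);
\draw (q1) -- node[lab] {$xy$} (q4);
\draw (q4) -- node[lab] {$xy$} (q7);
\draw (q1) -- node[lab] {$x$} (d);
\draw (q4) -- node[lab] {$x$} (d);
\draw (q7) -- node[lab] {$x$} (d);
\end{scope}
\end{tikzpicture}
\caption{Openings for $n = 3$ in situations~(i) (left) and~(ii) (right). Unlabeled edges have weight~$1$.}
\label{fig:openings}
\end{figure}

\begin{example}
\label{exm:openings}
The left opening of Figure~\ref{fig:openings} comes from the seed $(x,y,z) = (\chi_{\rch{1}}, \chi_{\rch{0}}, \chi_{[1,3]})$ with $a = 0$ and $b = 1$. The right one comes from $(x,y,z) = (\chi_{\rch{1}}, \chi_{\lch{1}}, \chi_{[1,3]})$ with $a = b = 1$. We find
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|ccc}
& \Delta(T_\sigma) & w_{\sigma,[3,5]} & w_{\sigma,\rch{2}} & w_{\sigma,\lch{5}} \\
\hline
\text{left} & xyz^2 & yz(x+y+yz) & xyz(x+y) & (x+y)^2(z+1) \\
\text{right} & x^3y^2z^2 & x^2yz\big(xy+(z+1)^2\big) & x^3yz(xy+z+1) & x^2y(xy+z+1)^2
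\end{array}
\]
in agreement with the six computations of~\cite[Section~3]{CP15}.

The last entry shows why Proposition~\ref{prop:determinants} is useful. Removing the ear~$2$ leads from the pair $\{2,5\}$ to the pair $\{1,5\}$, which is too long to correspond to a chord. Determinants give such pairs a value, and so let the induction go through.
\end{example}

\begin{remark}
The value of $\chi_{[p,p+1]}$ was never used. Theorem~\ref{thm:main} thus holds, with the same proof, when the boundary edges carry centrally symmetric frozen variables.
\end{remark}

\begin{remark}
\label{rem:cut}
The proof applies to any triangulated polygon with vertices in $\Z \cup \{\infty\}$ and edges of the three kinds listed above. In situation~(i), it applies to the removed piece $a, \dots, b, \infty$, so a chord behind~$\sigma$ can also be treated without passing to its opposite. It also applies to the polygon $a, \dots, a+2n, \infty$ obtained by cutting along~$\rch{a}$ alone and removing nothing. Every interval~$I_\delta$ has a translate by a multiple of~$n$ inside $\{a, \dots, a+2n\}$. Hence this one incidence graph gives all cluster variables, with $\chi_{\lch{p}}$ obtained as the quotient $w_{p,p+n} / w_{p,\infty}$ for $a \le p < a+n$. The openings of~\cite{CP15} may require two graphs.
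\end{remark}

\begin{remark}
\label{rem:comparison}
Theorem~\ref{thm:main} is due to C.~Ceballos and V.~Pilaud, and Proposition~\ref{prop:ears} is the type~$A$ formula of G.~Carroll and G.~Price~\cite{Pro05} in determinantal form. Our contribution is the proof, which combines three known ideas.

Induction on ears is the standard tool for frieze patterns since J.~H.~Conway and H.~S.~M.~Coxeter~\cite{CC73}, and D.~Broline, D.~W.~Crowe and I.~M.~Isaacs~\cite{BCI74}, who first read frieze entries as unweighted matching numbers. See~\cite{Tsc15} for punctured disks, and~\cite{CHJ26} for a recent induction of this kind using Ptolemy relations. Determinantal realizations of type~$D$ appear in~\cite[Example~12.15]{FZ03} and~\cite[Section~5.4]{FWZ17}, and the ratios that telescope in Proposition~\ref{prop:determinants} are the horocyclic lengths of R.~Penner~\cite{Pen87}; see also~\cite{FT18}. Finally, K.~Baur and R.~J.~Marsh~\cite{BM09} cut a punctured disk open in order to count unweighted matchings. A.~Garcia Elsener and K.~Serhiyenko~\cite{GS19} use the $(2n+2)$-gon of Remark~\ref{rem:cut} to embed type~$D$ friezes in type~$A$ friezes, and point to earlier use of this approach for cluster variables.

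Other weighted formulas of the same family are derived from an existing expansion by a bijection. E.~Gunawan, G.~Musiker and H.~Vogel~\cite{GMV16} start from $T$-paths, and T.~Yurikusa~\cite{Yur18} from the snake graphs of G.~Musiker, R.~Schiffler and L.~Williams~\cite{MSW11}. The proof above uses no such expansion. Compared with~\cite{CP15}, it dispenses with the condensation lemma, with the separate verification on the edges of the seed, and with the propagation along flips. The reason is that the Ptolemy relation is only required of determinants, for which it is an identity, and never has to be established for matchings.
\end{remark}


\end{document}
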